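\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fk}[1]{\mathfrak{#1}}

\title[Completeness cones and unique factorization]{Completeness cones and unique factorization for Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

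\begin{abstract}
We strengthen Erickson's de Rham theorem for Cartan geometries in two directions. First, we replace completeness by the requirement that the directions of one factor lie in the closed convex cone generated by the forward complete constant vector fields. This condition on the cone is optimal whenever the factors have reductive models. Second, with no completeness assumption, we prove that the decomposition of an effective Cartan geometry into indecomposable Cartesian factors is unique up to a central automorphism, provided that the base and the model space have vanishing first real cohomology. As applications, we show that any one of timelike, null, or spacelike completeness suffices for the de Rham--Wu splitting, and that every simply connected affine or pseudo-Riemannian manifold factors uniquely.
\end{abstract}

\maketitle

\section{Introduction}
Two facts govern direct products of simply connected Lie groups. Every splitting of the Lie algebra into ideals integrates to a splitting of the group, and, by the Krull--Remak--Schmidt theorem, a splitting into indecomposable factors is unique up to a central automorphism. De Rham's theorem \cite{deRham} says much the same about complete simply connected Riemannian manifolds. Since both kinds of object are Cartan geometries, it is natural to look for a common explanation.

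Erickson \cite[Theorem 7.3 and Corollary 7.5]{Erickson} gave a splitting theorem for Cartan geometries of arbitrary type. To get from a curvature condition to a global product, he assumes that the constant vector fields are all complete, and he does not address uniqueness. Erickson and McKay \cite{EM}, extending work of Clifton \cite{Clifton}, have since shown that this kind of completeness is strictly stronger than geodesic completeness. It therefore asks for more than the classical splitting theorems for affine connections do \cite{Kashiwabara,Meumertzheim}. How much completeness does a splitting really need? And once a geometry has split, to what extent are its factors determined?

The answer to the first question is a convexity condition. Consider the constant vector fields whose flows exist for all positive time, and take the closed convex cone that they generate. We will show that a locally split geometry is covered by a product as soon as this cone contains the directions of one of the two factors (Theorem \ref{splitting}). The generators of the cone need not be tangent to either factor, and no vector field transverse to the fibers is required to be complete in both time directions. For reductive models, every invariant cone that fails the condition admits a counterexample (Proposition \ref{sharp}). The weakest comparable hypothesis we know of, in the pseudo-Riemannian case, is that of Ponge and Reckziegel \cite{PR}, who need all geodesics tangent to one factor to be complete. We will need only the geodesics of a single causal type.

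The second question turns out not to involve completeness. We will show that the Cartesian decompositions of a Cartan geometry are described by the idempotents of a finite-dimensional algebra, and deduce a Krull--Remak--Schmidt theorem (Theorem \ref{unique}). The reason completeness can be dropped is that two incompatible decompositions produce, by themselves, the complete vector fields needed to move one onto the other. For pseudo-Riemannian manifolds, we get uniqueness up to isometry without the restrictions on the holonomy imposed by Wu \cite{Wu67} and Chen \cite{Chen}.

Section \ref{prelim} fixes notation. Section \ref{cones} introduces the cone and proves the main analytic step, which Section \ref{coverings} turns into the splitting theorem. Section \ref{center} develops the analogue of the center of a Lie group, and Section \ref{factorization} uses it to prove uniqueness. The consequences for affine and pseudo-Riemannian manifolds are collected in Section \ref{applications}.

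\section{Preliminaries}\label{prelim}
We mostly keep the terminology of \cite{Erickson}; see \cite{Sharpe} for general background. Everything is smooth, and base manifolds are always connected.

\begin{definition}
A \emph{model} $(G,H)$ consists of a Lie group $G$ and a closed subgroup $H$ with $G/H$ connected. A \emph{Cartan geometry} $(\sG,\omega)$ of this type is a principal $H$-bundle $q_H:\sG\to M$ with an $H$-equivariant $\fk g$-valued coframe $\omega$ that reproduces the generators of the $H$-action. An equivariant map between geometries of the same type is \emph{geometric} if it pulls one coframe back to the other.
\end{definition}

For $X\in\fk g$, we write $\widehat X=\omega^{-1}(X)$ for the corresponding \emph{constant vector field}, $\varphi^X_t$ for its maximal flow, and $\varphi^X=\varphi^X_1$. The curvature $\Omega=\mathrm d\omega+\frac12[\omega,\omega]$ satisfies
\[\Omega^\omega(X\wedge Y):=\Omega(\widehat X,\widehat Y)=[X,Y]-\omega([\widehat X,\widehat Y]).\]
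We fix a basepoint $\e\in\sG$. Since $M$ is connected, every point of $\sG$ is reached from $\e$ by finitely many maps $\varphi^X$ and a right-translation.

The \emph{development} of a path $\gamma$ in $\sG$ is the path $\gamma_G$ in $G$, starting at $1$, whose left logarithmic derivative is $\omega(\dot\gamma)$. If $h$ is a path in $H$ starting at $1$, then $(\gamma h)_G=\gamma_Gh$. When $\gamma(0)=\e$ and $h\in H$, we call $\gamma_G(1)h$ a development of the point $\gamma(1)h$. The developments of $\e$ form the \emph{holonomy group} $\Hol_\e$, and those of any other point form a single coset $\Hol_\e g$; see \cite[Sections 3 and 4]{Erickson}.

\begin{definition}
Let $J\leq G$ be a closed subgroup all of whose components meet $H$. The \emph{geometric leaf} $\e\circ J$ is the set of points $\gamma(1)h$, where $h\in H\cap J$ and $\gamma$ is a path from $\e$ that develops into $J$. It is \emph{well-defined} if $\Omega^\omega(\fk j\wedge\fk j)\subseteq\fk j$ at each of its points.
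\end{definition}

A well-defined leaf is a union of maximal integral manifolds of $\omega^{-1}(\fk j)$, and $\omega$ makes it a Cartan geometry of type $(J,H\cap J)$ over a connected base \cite[Section 4]{Erickson}. The flows $\varphi^X_t$ with $X\in\fk j$ never leave it.

\begin{definition}\label{proddef}
The \emph{Cartesian product} of geometries $(\sA,\alpha)$ and $(\sB,\beta)$ of types $(A,P)$ and $(B,K)$ is the geometry $(\sA\times\sB,\alpha+\beta)$ of type $(A\times B,P\times K)$. We call $(A\times B,P\times K)$ a \emph{product model in} $(G,H)$ if $A\times B$ is embedded as a closed subgroup $AB\leq G$ with $H\cap AB=PK$ and $\fk a+\fk b+\fk h=\fk g$. In that case, $\alpha+\beta$ extends uniquely to a Cartan connection on $(\sA\times\sB)\times_{PK}H$, giving the \emph{product of type $(G,H)$}.
\end{definition}

\section{Completeness cones}\label{cones}
On a Lie group, all left-invariant vector fields are complete. On a Cartan geometry, a sum of complete constant vector fields can be incomplete \cite{Clifton,EM}. We will nevertheless add them together, and even take limits.

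\begin{definition}
An element $Z\in\fk g$ is \emph{forward complete} if $\varphi^Z_t$ is defined on all of $\sG$ for every $t\geq0$. The \emph{completeness cone} $C(\sG)\subseteq\fk g$ is the closed convex cone generated by the forward complete elements.
\end{definition}

This cone contains $\fk h$ and is $\Ad_H$-invariant. It is all of $\fk g$ if the geometry is complete, or if it is reductive and geodesically complete. Although its elements need not be forward complete, they retain the one consequence of completeness that matters for products.

\begin{proposition}\label{rect}
Suppose $(\sQ,\omega)$ is a Cartan geometry of type $(A\times B,P\times K)$ with $\Omega^\omega(\fk a\wedge\fk b)=0$. Let $X\in\fk a\cap C(\sQ)$ and $Y\in\fk b$. If $\varphi^X$ and $\varphi^Y$ are both defined at $x\in\sQ$, then $\varphi^X\varphi^Yx$ and $\varphi^Y\varphi^Xx$ are both defined, and they are equal.
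\end{proposition}

The idea is to touch the set where this fails with a smooth hypersurface, and then to cross that hypersurface along a forward complete vector field. It is adapted from Bony's argument for the invariance of closed sets under flows \cite{Bony}. Here, the missing points do not lie in any ambient manifold, so we first have to build a space that contains them.

\begin{proof}
We may assume that $X$ and $Y$ are nonzero. By hypothesis, $[\widehat{X'},\widehat{Y'}]=0$ for all $X'\in\fk a$ and $Y'\in\fk b$. Thus, on their open domains, the maps $\varphi^X_s$ preserve every $\widehat{Y'}$ and the maps $\varphi^Y_t$ preserve every $\widehat{X'}$.

For $s,t\geq0$ and $y\in\sQ$, say that $(s,t,y)$ \emph{spans a rectangle} if $\varphi^X_s\varphi^Y_{t'}y$ is defined for all $t'\in[0,t]$. This is an open condition on $(s,t,y)$. When it holds, $t'\mapsto\varphi^X_s\varphi^Y_{t'}y$ is an integral curve of $\widehat Y$, so
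\begin{equation}\label{commute}
\varphi^X_s\varphi^Y_ty=\varphi^Y_t\varphi^X_sy.
\end{equation}
It therefore suffices to show that $(1,1,x)$ spans a rectangle.

Let $d=\dim\sQ$ and let $D$ be the open unit ball in $\R^{d-2}$. Choose $T>1$ and a map $\iota:D\to\sQ$ with $\iota(0)=x$ such that $\varphi^X_T$ and $\varphi^Y_T$ are defined on $\iota(D)$, and such that
\[\epsilon_w:\R^d\to T_{\iota(w)}\sQ,\qquad(\sigma,\tau,v)\mapsto\sigma\widehat X+\tau\widehat Y+\iota_*v\]
is an isomorphism for every $w\in D$. Put $W=[0,T)^2\times D$, and let $E$ be the set of $(s,t,w)\in W$ for which $(s,t,\iota(w))$ spans a rectangle. Then $E$ is open in $W$ and contains the faces $s=0$ and $t=0$. We will show that $E=W$.

Define $F:E\to\sQ$ by $F(s,t,w)=\varphi^X_s\varphi^Y_t\iota(w)$. Since \eqref{commute} holds for all $y$ near $\iota(w)$, the derivative of $F$ at $(s,t,w)$ is
\begin{equation}\label{dF}
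F_*=(\varphi^X_s\varphi^Y_t)_*\circ\epsilon_w=(\varphi^Y_t\varphi^X_s)_*\circ\epsilon_w.
\end{equation}
For $Z=X'+Y'$, with $X'\in\fk a$ and $Y'\in\fk b$, set
\[\widetilde Z(s,t,w)=\epsilon_w^{-1}\Big(\big((\varphi^X_s)^*\widehat{X'}\big)_{\iota(w)}+\big((\varphi^Y_t)^*\widehat{Y'}\big)_{\iota(w)}\Big).\]
This formula never composes the two flows, so it defines a smooth vector field on \emph{all} of $W$. It is linear in $Z$, and $\widetilde X=\partial_s$. Applying the second expression in \eqref{dF} to the first summand, and the first expression to the second summand, we get $F_*\widetilde Z=\widehat Z\circ F$ on $E$.

Suppose that $E\neq W$. The function
\[\rho(s,t,w)=\frac1{T-s}+\frac1{T-t}+\frac1{1-|w|^2}\]
has compact sublevel sets in $W$, so it attains a minimum $c$ on $W\setminus E$, say at $z_0=(s_0,t_0,w_0)$. Then $s_0,t_0>0$ and $\{\rho<c\}\subseteq E$. The linear functional $Z\mapsto\mathrm d\rho_{z_0}(\widetilde Z)$ is positive at $X$. Because $X\in C(\sQ)$, it must also be positive at some forward complete $Z$.

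Let $\theta$ be the flow of $\widetilde Z$ on the interior of $W$. Choose an open neighborhood $U$ of $z_0$ in this interior on which $\mathrm d\rho(\widetilde Z)>0$, and choose $\delta>0$ with $\theta_{-r}z_0\in U$ for all $r\in[0,\delta]$. Then $\rho(\theta_{-\delta}z_0)<c$, so $\theta_{-\delta}z_0\in E$. Write $z(s)=(s,t_0,w_0)$. For $s<s_0$ sufficiently close to $s_0$ and $r\in[0,\delta]$, we have $\theta_{-r}z(s)\in U$, and hence $\rho(\theta_{-r}z(s))\leq\rho(z(s))<c$. This whole arc therefore lies in $E$, and $F$ maps it to an integral curve of $\widehat Z$. Since $\varphi^Z_\delta$ is defined everywhere,
\[\varphi^X_s\varphi^Y_{t_0}\iota(w_0)=F(z(s))=\varphi^Z_\delta F(\theta_{-\delta}z(s))\longrightarrow\varphi^Z_\delta F(\theta_{-\delta}z_0)\]
as $s\uparrow s_0$. An integral curve that converges can be extended, so $\varphi^X_{s_0}\varphi^Y_{t_0}\iota(w_0)$ is defined. For $0\leq t'<t_0$, the point $\varphi^X_{s_0}\varphi^Y_{t'}\iota(w_0)$ is defined because $\rho(s_0,t',w_0)<c$. Thus $z_0\in E$, a contradiction.
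\end{proof}

\section{Product coverings}\label{coverings}
If a connected Lie group has commuting connected subgroups $A$ and $B$ with complementary Lie algebras, then multiplication is a covering map from $A\times B$ onto the group, and it is injective exactly when $A\cap B$ is trivial. Proposition \ref{rect} lets us define the same multiplication map for geometric leaves.

\begin{theorem}\label{splitting}
Suppose $(A\times B,P\times K)$ is a product model in $(G,H)$, and $(\sG,\omega)$ is a Cartan geometry of type $(G,H)$ for which $\sA=\e\circ A$, $\sB=\e\circ B$, and $\sQ=\e\circ AB$ are well-defined. Assume that
\[\fk a\subseteq C(\sQ)\quad\text{or}\quad\fk b\subseteq C(\sQ).\]
Then $\Omega^\omega(\fk a\wedge\fk b)=0$ on $\sQ$ if and only if there is a surjective geometric covering map $\Phi:\sA\times\sB\to\sQ$ with $\Phi(a,\e)=a$ and $\Phi(\e,b)=b$. This map is an isomorphism if and only if $\sA\cap\sB=\{\e\}$, which is automatic when $\sQ/PK$ is simply connected.
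\end{theorem}

\begin{proof}
If $\Phi$ exists, then the curvature condition holds because it holds on $\sA\times\sB$. Conversely, assume the curvature condition. By symmetry, we may take $\fk a\subseteq C(\sQ)$.

By an \emph{$A$-move}, we mean a finite composition of maps $\varphi^X$ with $X\in\fk a$ and right-translations by elements of $P$, viewed as a partially defined map of $\sQ$. We define $B$-moves likewise. Inverses of moves are moves, and $\sA$ and $\sB$ are the sets of images of $\e$ under $A$-moves and $B$-moves, respectively.

If an $A$-move $\xi$ and a $B$-move $\eta$ are both defined at $x$, then $\xi\eta x$ and $\eta\xi x$ are defined and equal. For two flows, this is Proposition \ref{rect}. For a right-translation paired with a flow or with another right-translation, it holds because $A$ and $B$ commute. The general case follows by filling in a grid one square at a time. We may thus set
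\[\Phi(\xi\e,\eta\e)=\xi\eta\e=\eta\xi\e.\]
The middle expression depends on $\eta$ only through $\eta\e$, and the last depends on $\xi$ only through $\xi\e$, so $\Phi$ is well-defined. It has the following property, together with its counterpart for $B$-moves:
\begin{itemize}
\item[$(*)$] An $A$-move $\xi$ is defined at $\Phi(a,b)$ if and only if it is defined at $a$, and then $\xi\Phi(a,b)=\Phi(\xi a,b)$.
\end{itemize}
To see this, write $b=\eta\e$, so that $\Phi(a,b)=\eta a$, and apply the commutation rule either to $\xi$ and $\eta$ at $a$, or to $\xi$ and $\eta^{-1}$ at $\eta a$.

By $(*)$, the map $\Phi$ is $PK$-equivariant, and $\Phi(\varphi^Xa,\varphi^Yb)=\varphi^X\varphi^Y\Phi(a,b)$ for small $X\in\fk a$ and $Y\in\fk b$. It is therefore smooth and geometric. Given $x\in\sQ$, choose a small ball in $\fk a\oplus\fk b$ on which $(X,Y)\mapsto\varphi^X\varphi^Yx$ is a diffeomorphism onto an open set $U$. By $(*)$, each $(a,b)\in\Phi^{-1}(x)$ gives a section
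\[\varphi^X\varphi^Yx\longmapsto(\varphi^Xa,\varphi^Yb)\]
of $\Phi$ over $U$. Any $(a',b')$ over $\varphi^X\varphi^Yx\in U$ lies on exactly one of these sections, namely the one given by $(\varphi^{-X}a',\varphi^{-Y}b')$. The cardinality of the fibers of $\Phi$ is thus locally constant and $PK$-invariant, hence constant, and $\Phi$ is a surjective covering.

If $c\in\sA\cap\sB$, then $\Phi(c,\e)=\Phi(\e,c)$, so injectivity forces $c=\e$. Conversely, suppose $\sA\cap\sB=\{\e\}$ and $\Phi(\xi\e,b)=\e$. Then $b=\xi^{-1}\e\in\sA\cap\sB$, so $b=\e=\xi\e$, and $\Phi$ has one sheet. Finally, restricting $\Phi$ over local sections of $\sQ$ shows that the induced map $\sA/P\times\sB/K\to\sQ/PK$ is a covering with the same number of sheets. Its domain is connected, so it has one sheet if its target is simply connected.
\end{proof}

The passage from rectangles to a global product is classical in the setting of foliations \cite{Kashiwabara,BH}. What is new above is the way in which the rectangles are obtained.

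When $G=A\times B$, we have $\sQ=\sG$. For larger $G$, it remains to compare the base of $\sQ$ with $M$.

\begin{corollary}\label{global}
In the setting of Theorem \ref{splitting}, suppose that $\Omega^\omega(\fk a\wedge\fk b)=0$ on $\sQ$, that $M$ is simply connected, and that one of the following holds:
\begin{itemize}
\item[(a)] $AB$ acts transitively on $G/H$;
\item[(b)] $\Hol_\e\leq AB$ and $q_H(\sQ)=M$.
\end{itemize}
Then $\Phi$ identifies $(\sG,\omega)$ with the product of type $(G,H)$ of $\e\circ A$ and $\e\circ B$.
\end{corollary}

\begin{proof}
It suffices to show that the local diffeomorphism $\pi:\sQ/PK\to M$ is bijective, since then $\sG\cong\sQ\times_{PK}H$ and $\sQ/PK$ is simply connected.

Assume (a), and let $\gamma$ be a path in $\sG$ starting in $\sQ$. The map $AB\times H\to G$ given by $(j,h)\mapsto jh^{-1}$ is an orbit map of a transitive action, hence a fiber bundle. We can therefore write $\gamma_G=jh^{-1}$ for paths $j$ in $AB$ and $h$ in $H$ starting at $1$. Then $\gamma h$ develops to $j$, so it is a path in $\sQ$ over $q_H\circ\gamma$. Thus, smooth paths lift through $\pi$ from every starting point, so $\pi$ is a covering, hence a bijection.

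Assume (b), and suppose that $x$ and $xh$ lie in $\sQ$, with $h\in H$. These points have developments $j,j'\in AB$, and $jh\in\Hol_\e j'$. Hence $h\in H\cap AB=PK$, so $\pi$ is injective. It is surjective by assumption.
\end{proof}

Corollary 7.5 of \cite{Erickson} assumes completeness and $q_H(\sQ)=M$, without listing (a) or (b). Its proof treats the surjective local diffeomorphism $\pi$ as a fibration. We do not see how to justify this when $AB$ is intransitive, so we have not relied on it. No products are lost in this way: (b) is necessary for the conclusion, and under Erickson's completeness hypothesis so is (a), because every element of $G$ is then a development and all developments in a product lie in $ABH$.

Recall that $(A,P)$ is \emph{reductive} if $\fk p$ has an $\Ad_P$-invariant complement in $\fk a$. For such models, our condition on the cone cannot be weakened.

\begin{proposition}\label{sharp}
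Suppose $(A,P)$ and $(B,K)$ are reductive. Let $C\subseteq\fk a\oplus\fk b$ be a closed convex $\Ad_{PK}$-invariant cone that contains $\fk p\oplus\fk k$ but contains neither $\fk a$ nor $\fk b$. Then there is a Cartan geometry of type $(A\times B,P\times K)$, over a simply connected manifold, for which every element of $C$ is forward complete, and which is locally but not globally a Cartesian product of geometries of types $(A,P)$ and $(B,K)$.
\end{proposition}

\begin{proof}
Let $\fk m=\fk m_A\oplus\fk m_B$ be the sum of the invariant complements, and put $\Gamma=C\cap\fk m$, so that $C=\Gamma+\fk p+\fk k$. The Lie algebra of $\fk m\rtimes PK$ is identified with $\fk a\oplus\fk b$ as a $PK$-module. The Maurer--Cartan form of this group thus gives a Cartan geometry of type $(A\times B,P\times K)$ over the vector space $\fk m$, which is a Cartesian product.

For $Z\in C$, the integral curves of $\widehat Z$ project to curves in $\fk m$ with velocity in $\Gamma$. The open set $U=\fk m\setminus(-\Gamma)$ satisfies $U+\Gamma\subseteq U$. Hence, every element of $C$ is forward complete over $U$, and over the universal cover of any component of $U$.

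Since $\Gamma$ contains neither $\fk m_A$ nor $\fk m_B$, there are two linear functionals, nonpositive on $\Gamma$, that are nonzero on $\fk m_A$ and on $\fk m_B$, respectively. A generic positive combination $\ell$ of these is nonzero on both. Choose $X\in\fk m_A$ and $Y\in\fk m_B$ with $\ell(X)=\ell(Y)=1$, and note that $\{\ell<0\}\subseteq U$. At the point $(-X-Y,1)$, both $\varphi^X$ and $\varphi^Y$ are defined over $U$. However, $\varphi^X\varphi^Y$ is not, since it would end over $0\notin U$. The same is true over the universal cover of the component containing $-X-Y$, and this cannot happen in a Cartesian product.
\end{proof}

\section{Morphisms and the center}\label{center}
Two direct decompositions of a group differ by homomorphisms into its center. To imitate this, we need maps between geometries of different types, in the spirit of \cite{McKay}.

Throughout this section and the next, $(G,H)$ is \emph{effective}, meaning that $H$ contains no nontrivial normal subgroup of $G$. The kernel of $\Ad|_H$ is normalized by $H$ and centralized by the identity component $G^\circ$. Since $G=G^\circ H$, it is trivial. In particular, $H$ meets the center of $G$ trivially.

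\begin{definition}
A \emph{morphism} $f$ from a geometry $(\sG',\omega')$ of type $(G',H')$ to $(\sG,\omega)$ consists of a map $\sG'\to\sG$ and a homomorphism $G'\to G$ taking $H'$ into $H$, both denoted by $f$, such that $f(xh)=f(x)f(h)$ and $f^*\omega=\lambda\omega'$. Here, $\lambda:\fk g'\to\fk g$ is the derivative of the homomorphism, called the \emph{linear part} of $f$.
\end{definition}

A morphism takes integral curves of $\widehat X$ to integral curves of $\widehat{\lambda X}$, and
\begin{equation}\label{curv}
\Omega^\omega_{f(x)}(\lambda X\wedge\lambda Y)=\lambda\,\Omega^{\omega'}_x(X\wedge Y).
\end{equation}
Compositions and tuples of morphisms are morphisms, as are the projections of a Cartesian product, so we can build new morphisms by substitution. An invertible morphism is a geometric isomorphism once the two models have been identified.

\begin{lemma}\label{rigid}
Two morphisms $\sG'\to\sG$ that have the same surjective linear part $\lambda$ and agree at one point of $\sG'$ are equal.
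\end{lemma}

\begin{proof}
For $h\in H'$, the identity $\Ad_{f(h)}\lambda=\lambda\Ad_h$ determines $\Ad_{f(h)}$, hence $f(h)\in H$. Since $\lambda$ also determines $f$ on $(G')^\circ$, the homomorphisms agree. The set of points where the two maps agree is then invariant under the constant flows and under $H'$, so it is all of $\sG'$.
\end{proof}

\begin{definition}
A \emph{Cartesian decomposition} of $(\sG,\omega)$ is an invertible morphism $\sA_1\times\cdots\times\sA_r\to\sG$, where each $\sA_i$ is a geometry, of some type $(A_i,P_i)$, over a base of positive dimension. We identify $A_i$ with its image in $G$ and $\sA_i$ with the corresponding slice through $\e$, and we do not distinguish decompositions for which these agree. The \emph{projections} of the decomposition are the idempotents $p_i\in\End(\fk g)$ of $\fk g=\bigoplus_i\fk a_i$. A geometry is \emph{indecomposable} if it has no such decomposition with $r\geq2$.
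\end{definition}

In a product, we can combine the first coordinate of one point with the second coordinate of another. Such operations are the decomposition functions of universal algebra \cite{CJT}. It will be useful to allow versions of them that are not idempotent.

\begin{definition}
An element $\lambda\in\End(\fk g)$ is a \emph{mixer} if there is a morphism $m_\lambda:\sG\times\sG\to\sG$ with $m_\lambda(\e,\e)=\e$ and linear part $(X,Y)\mapsto\lambda X+(1-\lambda)Y$.
\end{definition}

Both $0$ and $1$ are mixers. If $\lambda$ and $\mu$ are mixers, then so are $1-\lambda$ and $\lambda\mu$, as we see from the morphisms $m_\lambda(y,x)$ and $m_\lambda(m_\mu(x,y),y)$.

\begin{lemma}\label{idem}
Let $p_1,\dots,p_r\in\End(\fk g)$ be nonzero orthogonal idempotents with sum $1$. They are the projections of a Cartesian decomposition if and only if they are all mixers, and they determine that decomposition.
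\end{lemma}

\begin{proof}
Given a decomposition, we get $m_{p_i}(x,y)$ by replacing the $i$th coordinate of $y$ with that of $x$. Conversely, if the $p_i$ are mixers, then
\[m(x_1,\dots,x_r)=m_{p_1}\big(x_1,m_{p_2}(x_2,\dots m_{p_{r-1}}(x_{r-1},x_r)\dots)\big)\]
is a morphism with linear part $\sum_ip_iX_i$ that takes $(\e,\dots,\e)$ to $\e$. By Lemma \ref{rigid}, it is the only such morphism, and it satisfies $m(x,\dots,x)=x$ and
\[m\big(m(x_{11},\dots,x_{1r}),\dots,m(x_{r1},\dots,x_{rr})\big)=m(x_{11},\dots,x_{rr}),\]
both on $\sG$ and on $G$. Define a morphism $\pi_i(x)=m(\e,\dots,x,\dots,\e)$, with $x$ in the $i$th place, using $1$ instead of $\e$ on $G$. The two identities give
\[\pi_i(m(x_1,\dots,x_r))=\pi_i(x_i)\quad\text{and}\quad m(\pi_1x,\dots,\pi_rx)=x.\]
In particular, $\pi_i$ is a smooth retraction. Its image $\sA_i$ is therefore a closed submanifold, with tangent spaces $\omega^{-1}(p_i\fk g)$, and $A_i=\pi_i(G)$ is a closed subgroup with Lie algebra $p_i\fk g$. The group $P_i=\pi_i(H)=H\cap A_i$ preserves $\sA_i$ and acts freely and properly on it. Moreover, $m$ restricts to diffeomorphisms $\prod\sA_i\to\sG$, $\prod A_i\to G$, and $\prod P_i\to H$, each with inverse $(\pi_1,\dots,\pi_r)$. It follows that $\sA_i/P_i$ and $A_i/P_i$ are connected, that $\omega$ restricts to a Cartan connection of type $(A_i,P_i)$ on $\sA_i$, and that $m$ is a Cartesian decomposition. The bases have positive dimension by effectiveness.

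Any decomposition with these projections gives the same morphism $m$, from which its factors are recovered as above.
\end{proof}

\begin{definition}
The \emph{center} $\fk z$ of $(\sG,\omega)$ is the set of $\Ad_G$-invariant $Z\in\fk g$ such that $\widehat Z$ is complete and $\Omega^\omega(Z\wedge\fk g)=0$ everywhere. We write $\cN$ for the set of $\nu\in\End(\fk g)$ such that
\[\nu(\fk g)\subseteq\fk z,\qquad\nu(\fk h)=0,\qquad\nu\Omega=0,\qquad\nu\Ad_g=\nu\ \text{ for all }g\in G.\]
A \emph{central automorphism} is an invertible morphism $\sG\to\sG$ that fixes $\e$ and has linear part in $1+\cN$.
\end{definition}

For $Z\in\fk z$, the vector field $\widehat Z$ is $H$-invariant and commutes with every constant vector field. Thus, $\fk z$ is a linear subspace, and $Z\mapsto\varphi^Z$ is an action of the vector group $\fk z$ by geometric automorphisms. It follows that $\cN$ is a linear subspace closed under composition.

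The next lemma is the reason that we need no completeness hypothesis. It has a counterpart for complete metric spaces, where Lytchak \cite{Lytchak} showed by a different method that noncommuting factor projections force a line to split off.

\begin{lemma}\label{commutator}
If $p$ and $q$ are idempotent mixers, then $p\cN\subseteq\cN$, $\cN p\subseteq\cN$, and $pq-qp\in\cN$.
\end{lemma}

\begin{proof}
By Lemma \ref{idem}, $p$ is $0$, $1$, or the projection onto a Cartesian factor. Hence, it commutes with $\Ad_G$, preserves $\fk h$, and satisfies $p\,\Omega^\omega(X\wedge Y)=\Omega^\omega(pX\wedge Y)$. Also, $\widehat{pZ}$ is complete whenever $\widehat Z$ is. This gives the two inclusions.

Since $pq-qp=pq(1-p)-(1-p)qp$, and $1-p$ is also an idempotent mixer, it remains to show that $\nu=pq(1-p)$ lies in $\cN$. Consider the morphism $\tau:\sG^3\to\sG$ given by
\[\tau(x,y,y')=m_p\Big(m_q\big(m_p(x,y),m_p(x,y')\big),x\Big).\]
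Because $p(1-q)(1-p)=-\nu$, its linear part is $(X,Y,Y')\mapsto X+\nu(Y-Y')$. By Lemma \ref{rigid}, we have $\tau(x,y,y)=x$, both on $\sG$ and on $G$.

For $g,g'\in G$, the element $\chi(g)=\tau(1,g,1)$ commutes with $\tau(g',1,1)=g'$. Thus, $\chi$ is a homomorphism into the center of $G$ with derivative $\nu$, and so $\Ad_g\nu=\nu=\nu\Ad_g$. Since $\chi(H)$ is a central subgroup of $G$ contained in $H$, it is trivial, and $\nu(\fk h)=0$.

Next, we apply \eqref{curv} to $\tau$ at $(x,y,y)$. The pair $(X,0,0)$, $(0,Y,0)$ gives $\Omega^\omega_x(X\wedge\nu Y)=0$. The pair $(0,X,0)$, $(0,Y,0)$ then gives
\[\nu\,\Omega^\omega_y(X\wedge Y)=\Omega^\omega_x(\nu X\wedge\nu Y)=0.\]
Finally, $t\mapsto\tau(x,\varphi^Y_t\e,\e)$ is an integral curve of $\widehat{\nu Y}$ through $x$, defined on an interval around $0$ that does not depend on $x$. Therefore, $\widehat{\nu Y}$ is complete, and $\nu\in\cN$.
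\end{proof}

To integrate the elements of $\cN$, we need a topological hypothesis.

\begin{lemma}\label{integrate}
Suppose $H^1(M;\R)=0$ and $H^1(G/H;\R)=0$, and let $\nu\in\cN$. If $\lambda$ is a mixer, then so is $\lambda+\nu$. If $1+\nu$ is invertible, then it is the linear part of a central automorphism that restricts to the identity on $H$.
\end{lemma}

\begin{proof}
The $\fk z$-valued form $\nu\omega$ is horizontal and $H$-invariant, so it descends to $M$. It is closed because $\nu$ annihilates $\Omega$ and $[\fk g,\fk g]$. Hence $\nu\omega=\mathrm du$ for an $H$-invariant function $u:\sG\to\fk z$ with $u(\e)=0$. The same argument, applied to the Maurer--Cartan form, gives a right $H$-invariant function $u:G\to\fk z$ with $u(1)=0$. This function is a homomorphism, since $g'\mapsto u(gg')-u(g')$ has zero derivative and descends to the connected manifold $G/H$.

Regard the vector group $\fk z$ as a geometry of type $(\fk z,\{0\})$. Then $u:\sG\to\fk z$ is a morphism with linear part $\nu$. The action $(x,Z)\mapsto\varphi^Zx$, together with $(g,Z)\mapsto g\exp Z$, is a morphism $\sG\times\fk z\to\sG$ with linear part $(X,Z)\mapsto X+Z$. Therefore,
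\[m_{\lambda+\nu}(x,y)=\varphi^{u(x)-u(y)}m_\lambda(x,y)\quad\text{and}\quad f_\nu(x)=\varphi^{u(x)}x\]
are morphisms that preserve basepoints and have the required linear parts, and $f_\nu$ is the identity on $H$. If $1+\nu$ is invertible, then its inverse is $1+\nu'$, where $\nu'=-\nu(1+\nu)^{-1}$ is a polynomial in $\nu$ without constant term. Thus $\nu'\in\cN$, and $f_{\nu'}$ is inverse to $f_\nu$ by Lemma \ref{rigid}.
\end{proof}

\section{Unique factorization}\label{factorization}
We can now turn decompositions into linear algebra. Let $\cR\subseteq\End(\fk g)$ be the algebra generated by $\cN$ and the idempotent mixers. By Lemma \ref{commutator}, $\cN$ is an ideal of $\cR$.

\begin{proposition}\label{algebra}
Suppose that $H^1(M;\R)$ and $H^1(G/H;\R)$ both vanish, or that $\cN=0$. Then $\cR/\cN\cong\R^k$ for some $k\geq0$. Moreover, taking projections gives a bijection between the Cartesian decompositions of $(\sG,\omega)$ and the ways of writing $1$ as a sum of nonzero orthogonal idempotents of $\cR$.
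\end{proposition}

\begin{proof}
The finite-dimensional algebra $\cR/\cN$ is generated by the images of finitely many idempotent mixers, and these images commute by Lemma \ref{commutator}. The atoms of the Boolean algebra that they generate form a basis of orthogonal idempotents. Thus $\cR/\cN\cong\R^k$, and each of its idempotents is obtained from the generators by taking products and complements. Mixers are closed under both operations, so every idempotent of $\cR$ has the form $\lambda+\nu$, with $\lambda$ a mixer and $\nu\in\cN$. It is then a mixer, by Lemma \ref{integrate} or because $\nu=0$. Now apply Lemma \ref{idem}.
\end{proof}

We will use two standard facts about finite-dimensional real algebras; see \cite[Chapter 3]{DK}. First, any two decompositions of $1$ into primitive orthogonal idempotents have the same length and, after renumbering, are conjugate by a unit. Second, if $a$ has idempotent image in a quotient algebra, then some polynomial in $a$ without constant term is an idempotent with the same image, namely the spectral idempotent of $a$ for the eigenvalue $1$.

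\begin{theorem}\label{unique}
Suppose $(\sG,\omega)$ is a Cartan geometry of effective type $(G,H)$ over $M$, not necessarily complete, and that $H^1(M;\R)=H^1(G/H;\R)=0$. Then it has a Cartesian decomposition into indecomposable factors. If
\[\sA_1\times\cdots\times\sA_r\cong\sG\cong\sB_1\times\cdots\times\sB_s\]
are two such decompositions, then $r=s$ and, after renumbering, a single central automorphism takes each $\sA_i$ and its model onto $\sB_i$ and its model.

If $\cN=0$, then the two decompositions coincide up to order, with no assumption on cohomology.
\end{theorem}

\begin{proof}
Existence follows by induction on $\dim M$. Let $p_i$ and $q_j$ be the projections of the two decompositions. They are primitive in $\cR$, since by Proposition \ref{algebra}, splitting one of them would refine the decomposition and hence split the corresponding factor. Thus $r=s$ and, after renumbering, $q_i=wp_iw^{-1}$ for a unit $w\in\cR$. If $\cN=0$, then $\cR$ is commutative, and we are done.

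In general, $p_i\cR p_i$ has no idempotents other than $0$ and $p_i$. Since idempotents lift, the image of $p_i$ in $\cR/\cN\cong\R^k$ is zero or a coordinate vector. Hence $w\equiv\sum_ic_ip_i$ modulo $\cN$ for some nonzero $c_i\in\R$, where we take $c_i=1$ if $p_i\in\cN$. The unit $w'=w\sum_ic_i^{-1}p_i$ lies in $1+\cN$ and still conjugates $p_i$ to $q_i$. By Lemma \ref{integrate}, it is the linear part of a central automorphism. This automorphism takes the first decomposition to one with projections $q_i$, which is the second decomposition by Lemma \ref{idem}.
\end{proof}

The hypothesis on $G/H$ is harmless, since we can replace $G/H$ by its universal cover, and $G$ by the group of lifted transformations, without changing $\fk g$ or $H$. When $M$ is simply connected and $C(\sG)=\fk g$, we now have both halves of de Rham's theorem. By Theorem \ref{splitting}, a splitting of the model comes from a Cartesian decomposition exactly when it splits the curvature, and by Theorem \ref{unique}, the finest such splitting is essentially unique.

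The hypothesis on $M$ cannot be dropped, as we will see in Section \ref{factors}. It is also necessary to work with Cartesian products, rather than products of type $(G,H)$, because extension forgets information. For instance, the Heisenberg group acts simply transitively on $\R^3$ by affine maps. Flat affine $3$-space is thus an extension both of a product of three lines and of an indecomposable Lie group.

\section{Applications}\label{applications}
\subsection{Causal completeness}
Wu's splitting theorem \cite{Wu64} assumes that all geodesics are complete, and the theorem of Ponge and Reckziegel \cite{PR} reduces this to all geodesics tangent to one factor. Since the completeness cone is convex, any spanning family of complete directions will do.

\begin{corollary}\label{causal}
Suppose $(M,\mathrm g)$ is a simply connected pseudo-Riemannian manifold and $TM=D_1\oplus D_2$ is an orthogonal splitting into parallel distributions. Fix one of the three causal types (timelike, null, or spacelike), and let $D$ be either $TM$ or $D_1$. Assume that $D$ contains nonzero vectors of that type, and that all geodesics of that type tangent to $D$ are complete. Then $M$ is isometric to the product of the leaves of $D_1$ and $D_2$ through any point.

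If $D=TM$ and both $D_1$ and $D_2$ are indefinite, then $M$ is moreover geodesically complete.
\end{corollary}

\begin{proof}
The orthonormal frames adapted to the splitting form a torsion-free Cartan geometry $\sQ$ of type $(A\times B,P\times K)$, where $A$ and $B$ are pseudo-Euclidean isometry groups. The curvature operators $R(\cdot,\cdot)$ preserve $D_1$ and $D_2$. Pair symmetry then gives $R(D_1,D_2)=0$, and the first Bianchi identity gives $R(D_1,D_1)D_2=R(D_2,D_2)D_1=0$. Thus, the geometric leaves are well-defined and $\Omega^\omega(\fk a\wedge\fk b)=0$.

In a nondegenerate inner product space, the nonzero vectors of a given causal type, if there are any, form a spanning set that is closed under negation. Hence $\fk a\subseteq C(\sQ)$, and Theorem \ref{splitting} applies.

For the last claim, take $v_1\in D_1$. Since $D_2$ is indefinite, there is a nonzero $v_2\in D_2$ at the same point such that $v_1+v_2$ has the chosen type. The geodesic with this initial velocity is complete, and so is its projection to the first factor. That factor is therefore complete, and by symmetry so is the second.
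\end{proof}

\subsection{Affine and pseudo-Riemannian factors}\label{factors}
For complete Riemannian manifolds, Eschenburg and Heintze \cite{EH} proved unique factorization with no topological hypothesis, and this has been extended to large classes of metric spaces \cite{FL,Lytchak}. In indefinite signature, Wu \cite{Wu67} proved uniqueness when the space of holonomy-invariant vectors is nondegenerate. Chen \cite{Chen} proved uniqueness, up to a linear isometry of the tangent space, when at most one indecomposable summand both contains a nonzero invariant vector and is a direct sum of two proper invariant subspaces. Symmetric spaces were treated by Cahen and Parker \cite{CP} and, in the affine case, by Bieliavsky \cite{Bieliavsky}. We can do without any assumption on holonomy, torsion, or completeness.

Below, a manifold with a connection or metric is \emph{indecomposable} if it is not a global product of two such manifolds of positive dimension. In particular, a Euclidean factor counts as a product of lines.

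\begin{corollary}\label{affine}
Let $M$ be a connected manifold with $H^1(M;\R)=0$, equipped with an affine connection or a pseudo-Riemannian metric, and let $o\in M$. Then any two decompositions of $M$ into indecomposable factors are related, up to order, by an affine transformation or an isometry, respectively, that fixes $o$.
\end{corollary}

For the metric case, we need a standard piece of the theory of Hermitian forms (compare \cite[Chapters 7, 8, and 10]{Scharlau}), whose proof we recall. In an algebra with involution $*$, call a nonzero self-adjoint idempotent \emph{minimal} if it is not a sum of two nonzero orthogonal self-adjoint idempotents.

\begin{lemma}\label{hermitian}
Let $\cS$ be a finite-dimensional unital real algebra with involution. The image of a minimal idempotent in a quotient by a $*$-invariant ideal is zero or minimal. Any two decompositions $1=\sum p_i=\sum q_j$ into orthogonal minimal idempotents are conjugate, after renumbering, by some $u\in\cS$ with $u^*u=1$.
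\end{lemma}

\begin{proof}
Suppose the image of a minimal $p$ splits into two nonzero orthogonal self-adjoint idempotents. Lift one of them to a self-adjoint $a\in p\cS p$. A polynomial in $a$ is then a self-adjoint idempotent of $p\cS p$ different from $0$ and $p$, which is impossible.

Let $\mathcal J$ be the radical of $\cS$. It is nilpotent and $*$-invariant, so the images of the $p_i$ and $q_j$ in $\cS/\mathcal J$ are minimal. By the classification of semisimple real algebras with involution, $\cS/\mathcal J$ is a product of factors of two kinds, where $\mathbb D$ denotes $\R$, $\mathbb C$, or $\mathbb H$. Each minimal idempotent lies in one factor.

The first kind is $M_n(\mathbb D)\times M_n(\mathbb D)^{\mathrm{op}}$ with the exchange involution. Here, our decompositions are splittings of $\mathbb D^n$ into lines, on which the unitary group $\mathrm{GL}_n(\mathbb D)$ acts transitively. The second kind is $M_n(\mathbb D)$ with the adjoint involution of a nondegenerate symmetric, alternating, Hermitian, or skew-Hermitian form. Here, our decompositions are orthogonal splittings into nondegenerate lines, or planes in the alternating case. There are at most two isometry types of summand, and when there are two, Sylvester's law of inertia fixes their multiplicities.

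Thus, after renumbering, a unitary $\bar u\in\cS/\mathcal J$ conjugates the image of each $p_i$ to that of $q_i$. Lift $\bar u$ to $w_0\in\cS$ and put $w=\sum_iq_iw_0p_i$. Then $w$ also lifts $\bar u$, and $wp_i=q_iw$. Hence $w^*w\in1+\mathcal J$ commutes with each $p_i$, and we may take $u=w(w^*w)^{-1/2}$, where the binomial series is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
Let $V=T_oM$, let $L\leq\mathrm{GL}(V)$ be the linear holonomy group with its Lie group structure, and let $\sG$ be the holonomy bundle \cite[Section II.7]{KN}, which consists of the parallel transports $V\to T_xM$. Take $\e=\mathrm{id}_V$. The solder form $\vartheta$ and the connection form $\gamma$ make $(\sG,\vartheta+\gamma)$ a Cartan geometry of effective type $(V\rtimes L,L)$, whose model space $V$ is contractible.

An affine product decomposition of $M$ splits parallel transport, so it gives a Cartesian decomposition of $\sG$. Conversely, every $a\in\cR$ preserves $\fk l$ and commutes with the adjoint action. For $v,v'\in V$, we get $[av,v']=a[v,v']=0$, so $av\in V$. Hence, each factor of a Cartesian decomposition has a Cartan connection of the form $\vartheta_i+\gamma_i$, with values in $p_iV\oplus p_i\fk l$. This defines an affine connection on its base, and $M$ is the product of these affine manifolds. The two notions of decomposition therefore agree.

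Elements of $\cN$ annihilate $\fk l$ and take values in $V$. The central automorphism $f$ with linear part $w$ given by Lemma \ref{integrate} is thus $L$-equivariant, with $f^*\gamma=\gamma$ and $f^*\vartheta=w\vartheta$. The diffeomorphism of $M$ that it covers acts on frames by $x\mapsto f(x)\circ w|_V$, so it preserves parallel frames along curves. It is therefore affine, with derivative $w|_V$ at $o$. The affine case now follows from Theorem \ref{unique}.

In the metric case, we use the Levi-Civita connection. The algebra $\cR$ acts faithfully on $V$, because $[aY,v]=a[Y,v]$ for $Y\in\fk l$ and $v\in V$, so we view it inside $\End(V)$. Since the metric is parallel, an affine decomposition is a metric product exactly when its projections are self-adjoint. Let $\cS\subseteq\cR$ be the algebra generated by the projections $p_i$ and $q_j$ of our two metric decompositions. It is closed under adjoints, and the $p_i$ and $q_j$ are minimal in it by Proposition \ref{algebra}. Lemma \ref{hermitian} gives $u\in\cS$ with $u^*u=1$ and, after renumbering, $up_iu^{-1}=q_i$.

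Taking adjoints reverses words in the generators, and $\cR/\cN$ is commutative, so $a^*\equiv a$ modulo $\cN$ for all $a\in\cS$. Thus, $\cS/(\cS\cap\cN)$ is a product of copies of $\R$ with trivial involution. By Lemma \ref{hermitian}, each $p_i$ maps to zero or to a coordinate vector in it. Since $u^2\equiv1$, we get $u\equiv\sum_ic_ip_i$ with $c_i=\pm1$. Then $w=u\sum_ic_ip_i$ is a linear isometry that lies in $1+\cN$ and conjugates $p_i$ to $q_i$. The corresponding affine transformation takes one decomposition to the other. It preserves the metric at $o$, and hence everywhere.
\end{proof}

If a connected affine manifold has no nonzero complete parallel vector field, or no nonzero closed parallel $1$-form, then $\cN=0$. Its indecomposable factors through $o$ are then unique as submanifolds, whatever its topology.

In general, however, the affine case needs the hypothesis on cohomology, for the same reason that cancellation fails for compact flat manifolds \cite{Charlap}. Let $\zeta=e^{2\pi i/5}$, and for $k=1,2$, let $M_k$ be the flat quotient of $\mathbb C\times\R$ by $(z,t)\mapsto(\zeta^kz,t+1)$. The only nontrivial parallel splitting of $TM_k$ is $\mathbb C\oplus\R$, and its two leaves through a point with $z\neq0$ meet more than once, so $M_k$ is indecomposable. The manifolds $M_1$ and $M_2$ are not affinely equivalent, because the holonomies of generators of their fundamental groups have different eigenvalues. Nevertheless,
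\[(z,t,t')\longmapsto(z,\,2t+5t',\,t+3t')\]
induces an affine equivalence $M_2\times\R/\mathbb Z\to M_1\times\R/\mathbb Z$.

\end{document}
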